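\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title{Optimal estimation of permutationally invariant states\\ with local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knowing the symmetry of a quantum state reduces the number of measurement settings needed to reconstruct it, but the cost of an experiment also depends on the number of shots. We determine that number for permutationally invariant states of $N$ qudits of fixed dimension $d$, when each qudit is measured separately. Reaching trace distance $\varepsilon$ takes $\Theta(N^{2d^2-d-1}/\varepsilon^2)$ copies, which is $\Theta(N^5/\varepsilon^2)$ for qubits. The upper bound is attained by a closed-form estimator with $O(N^{d^2-d})$ fixed settings, in each of which all the qudits are measured in the same basis. If noise breaks the symmetry, the same guarantee holds for the symmetrized state. The lower bound holds for every fully separable measurement, so individual addressing and feedback can save at most a constant factor. In contrast, one layer of two-qubit gates lowers the cost for qubits to $O(N^{9/2}/\varepsilon^2)$.
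\end{abstract}

\centerline{\small\em Key words: Quantum State Estimation; Permutation Invariance; Local Measurements; Sample Complexity}

\section{Introduction}

To certify a quantum processor one has to find out which states it actually prepares. Without prior information this is expensive: for $N$ qubits read out one by one, the number of copies grows as $10^N$, up to polynomial factors \cite{Acharya}. Many benchmark states, such as GHZ and Dicke states, are permutationally invariant (PI), and PI states have only polynomially many parameters. It is then natural to ask how many runs of the device are needed to estimate them.

T\'oth \emph{et al.} showed that $\binom{N+2}{2}$ local settings determine a PI state of $N$ qubits \cite{Toth}, and efficient reconstruction algorithms followed \cite{Moroder}. Group-invariant tomography (GIT) extends this approach to other symmetries \cite{Corte}. Holik \emph{et al.} tested GIT on simulated and trapped-ion processors with up to seven qubits \cite{Holik}. They observed that it fluctuates strongly below a threshold number of shots that depends on $N$, and that it degrades when noise alters the symmetry. They did not give an error bound.

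Variance bounds for individual PI observables are available from classical shadows \cite{Sauvage,West}, and the reconstruction error for a single spin was studied in Ref.~\cite{Perlin}. For the whole state, Yoshida \emph{et al.} recently proved that $\Theta(N^{d^2-1}/\varepsilon^2)$ copies are necessary and sufficient if all the copies can be measured jointly \cite{Yoshida}. Their protocol needs a quantum memory and entangling circuits across copies. To our knowledge, the optimal rate for the local measurements used in Refs.~\cite{Toth,Holik} was not known, even for qubits.

In this work we find that rate for every local dimension. Section~\ref{s:overview} fixes the notation and states the result. In Section~\ref{s:upper} we bound the error of an estimator based on the group tomography formula of D'Ariano, Maccone and Paini \cite{DAriano}. In Section~\ref{s:lower} we prove that no local protocol has a better rate. The main new ingredient is an inequality for product states, Lemma~\ref{l:product}. Section~\ref{s:entangled} quantifies what entangling gates add, and Section~\ref{s:discussion} collects the conclusions and open questions.

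\section{Overview of the estimation problem}\label{s:overview}

We fix $d\ge2$ and put
\[
a=\frac{d(d-1)}2,\qquad r=d-1,\qquad\text{so that}\qquad 2a+r=d^2-1,\quad 4a+r=2d^2-d-1 .
\]
The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. Integrals over compact groups use the Haar probability measure. The representation theory that we need can be found in Ref.~\cite{FH}.

By Schur--Weyl duality,
\[
(\mathbb C^d)^{\otimes N}=\bigoplus_\lambda \mathcal V_\lambda\otimes\mathcal S_\lambda,\qquad g^{\otimes N}=\bigoplus_\lambda D_\lambda(g)\otimes I
\]
for every $d\times d$ matrix $g$. Here $\lambda$ runs over the partitions of $N$ with at most $d$ rows, of which there are at most $(N+1)^r$. The $D_\lambda$ restrict to inequivalent irreducible representations of $U(d)$. With $l_i=\lambda_i+d-i$, the dimensions of $\mathcal V_\lambda$ and $\mathcal S_\lambda$ are
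\begin{equation}\label{e:dims}
m_\lambda=\prod_{i<j}\frac{l_i-l_j}{j-i}\le (N+1)^a,\qquad f_\lambda=\frac{N!\prod_{i<j}(l_i-l_j)}{\prod_i l_i!}.
\end{equation}
The decomposition $\mathrm{Sym}^N(\mathbb C^d\otimes\mathbb C^d)=\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal V_\lambda$ gives
\[
K:=\sum_\lambda m_\lambda^2=\binom{N+d^2-1}{d^2-1}=\Theta(N^{2a+r}).
\]

A \emph{tuple} $X=(X_\lambda)$ of operators on the spaces $\mathcal V_\lambda$ defines the PI operator $\widetilde X=\bigoplus_\lambda X_\lambda\otimes I/f_\lambda$, and every PI operator has this form. Norms and inner products of tuples are those of $\bigoplus_\lambda X_\lambda$. In particular $\|X\|_1=\|\widetilde X\|_1$. For any operator $A$ on the $N$ qudits, let $A_\lambda$ be the partial trace over $\mathcal S_\lambda$ of its $\lambda$-th diagonal block. Then
\begin{equation}\label{e:blocks}
\tr(Ag^{\otimes N})=\sum_\lambda\tr\big(A_\lambda D_\lambda(g)\big),\qquad \tr(A\widetilde X)=\sum_\lambda \tr(A_\lambda X_\lambda)/f_\lambda .
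\end{equation}
For a state $\rho$, the tuple $(\rho_\lambda)$ describes $\rho^{\sym}$, the average of $\rho$ over all permutations of the qudits.

A \emph{uniform setting} $V\in U(d)$ measures every qudit in the basis formed by the columns of $V$. A \emph{local measurement} on $n$ copies is any POVM of the form
\begin{equation}\label{e:povm}
M(d\xi)=\pi_{\xi,1}\otimes\dots\otimes\pi_{\xi,n}\;\alpha(d\xi),
\end{equation}
where $\alpha$ is a positive measure and each $\pi_{\xi,t}$ is a pure product state of $N$ qudits. Every POVM that is separable across the $nN$ qudits can be refined to this form. This includes all protocols made of single-qudit operations and classical communication, with any amount of feedback within or between copies.

\begin{theorem}\label{t:main}
There are constants $c,C,\varepsilon_0,N_0>0$, depending only on $d$, such that the following holds.
\begin{enumerate}
\item[(a)] For every $N$ there is a fixed list of at most $CN^{d^2-d}$ uniform settings with this property. For $0<\varepsilon,\delta<1$ and any state $\rho$, measuring at most
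\[
C\,\frac{N^{2d^2-d-1}+N^{2d^2-2d}\ln(1/\delta)}{\varepsilon^2}
\]
copies in these settings yields a PI state within trace distance $\varepsilon$ of $\rho^{\sym}$, with probability at least $1-\delta$. For qubits, $(N+1)^2$ settings suffice.
\item[(b)] Let $N\ge N_0$ and $0<\varepsilon\le\varepsilon_0$. Suppose that a local measurement on $n$ copies estimates every PI state within trace distance $\varepsilon$ with probability at least $2/3$. Then
\[
n\ge c\,N^{2d^2-d-1}/\varepsilon^2 .
\]
\end{enumerate}
\end{theorem}

Two remarks help to read the statement.
\begin{itemize}
\item The number of settings has the least possible order for uniform settings. On a PI state, each of them gives at most $\binom{N+d-1}{d-1}=O(N^r)$ distinct probabilities, and there are $K-1$ parameters. For qubits, $(N+1)^2$ is less than twice the number $\binom{N+2}2$ used in Refs.~\cite{Toth,Holik}.
\item Part (a) does not assume that the device preserves the symmetry. If $\rho$ is within trace distance $\eta$ of some PI state, it is within $2\eta$ of $\rho^{\sym}$, so the output is within $\varepsilon+2\eta$ of $\rho$. Moreover, $\rho$ and $\rho^{\sym}$ have the same fidelity with every pure PI target, however large $\eta$ is.
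\end{itemize}

\section{Estimation with uniform settings}\label{s:upper}

In this section we prove Theorem~\ref{t:main}(a). We first average over all uniform settings, then pass to finitely many, and finally bound the statistical error.

\subsection{The estimator}

From each shot we keep only the \emph{type} $\mu=(\mu_1,\dots,\mu_d)$, where $\mu_k$ counts the qudits that gave outcome $k$. Let $\Pi_\mu=\bigoplus_\lambda\Pi^\lambda_\mu\otimes I$ project onto the computational basis strings of type $\mu$. In the setting $V$, this type has probability
\[
p_V(\mu)=\tr\big(\rho\,V^{\otimes N}\Pi_\mu V^{\dagger\otimes N}\big).
\]
For a diagonal unitary $t$, write $t^\nu=\prod_kt_k^{\nu_k}$ and expand the Weyl density as
\[
h(t)=\frac1{d!}\prod_{i<j}|t_i-t_j|^2=\sum_{\nu\in\mathbb Z^d}h_\nu t^\nu .
\]
The coefficients are real and satisfy $h_{-\nu}=h_\nu$. The numbers $H_1=\sum_\nu|h_\nu|$ and $H_2=\sum_\nu h_\nu^2$ depend only on $d$. To the outcome $(V,\mu)$ we assign the Hermitian matrices
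\begin{equation}\label{e:Y}
Y_\lambda(V,\mu)=m_\lambda\,D_\lambda(V)\Big(\sum_\nu h_{\nu-\mu}\Pi_\nu^\lambda\Big)D_\lambda(V)^\dagger .
\end{equation}

For qubits, the nonzero coefficients are $-\frac12,1,-\frac12$, and Eq.~\eqref{e:Y} is the spin kernel of Ref.~\cite{DAriano}. In that work the kernel is applied to several particles together with a measurement of the total spin. That measurement is not local, and the next lemma shows that it can be omitted.

\begin{lemma}\label{l:unbiased}
For every positive operator $\rho$ and every $\lambda$, we have $\int dV\sum_\mu p_V(\mu)Y_\lambda(V,\mu)=\rho_\lambda$. Moreover, for all $V$ and $\mu$,
\begin{equation}\label{e:Ybounds}
\sum_\lambda\frac{\|Y_\lambda\|_2^2}{m_\lambda^2}\le H_2B,\qquad \sum_\lambda\|Y_\lambda\|_1\le H_1(N+1)^{2a},
\end{equation}
where $B=\max_\nu\sum_\lambda\operatorname{rank}\Pi^\lambda_\nu\le(N+1)^a$.
\end{lemma}

\begin{proof}
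Schur orthogonality and Eq.~\eqref{e:blocks} give
\[
\rho_\lambda=m_\lambda\int_{U(d)}\tr(\rho g^{\otimes N})D_\lambda(g)^\dagger\,dg .
\]
By the Weyl integration formula we may put $g=VtV^\dagger$ and $dg=h(t)\,dt\,dV$. Then
\[
\tr(\rho g^{\otimes N})=\sum_\mu p_V(\mu)t^\mu,\qquad D_\lambda(g)^\dagger=\sum_\nu t^{-\nu}D_\lambda(V)\Pi^\lambda_\nu D_\lambda(V)^\dagger .
\]
Since $\int h(t)t^{\mu-\nu}dt=h_{\nu-\mu}$, the first claim follows.

The projectors $\Pi^\lambda_\nu$ with different $\nu$ are orthogonal. Hence
\[
\|Y_\lambda\|_2^2=m_\lambda^2\sum_\nu h_{\nu-\mu}^2\operatorname{rank}\Pi_\nu^\lambda,\qquad \|Y_\lambda\|_1=m_\lambda\sum_\nu|h_{\nu-\mu}|\operatorname{rank}\Pi_\nu^\lambda .
\]
The sum $\sum_\lambda\operatorname{rank}\Pi^\lambda_\nu$ counts the semistandard tableaux of content $\nu$. Such a tableau is determined by the number of entries $k$ in row $i$ for all $i<k$. These are $a$ integers between $0$ and $N$, so $B\le(N+1)^a$. Summing over $\lambda$ gives Eq.~\eqref{e:Ybounds}.
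\end{proof}

\subsection{Number of settings}

\begin{lemma}\label{l:cubature}
The integral over $V$ in Lemma~\ref{l:unbiased} can be replaced, for all $\rho$ and $\lambda$, by an average over fixed settings $V_1,\dots,V_S$ with positive weights $w_s$ that sum to one. One can take $S\le CN^{2a}$, and $S=(N+1)^2$ for qubits.
\end{lemma}

\begin{proof}
The entries of the integrand lie in the span $\mathcal F$ of the entries of $V^{\otimes 2N}AV^{\dagger\otimes 2N}$, with $A$ diagonal. These are matrix coefficients of the conjugation action, taken at vectors $A$ of weight zero. The irreducible components of this action have highest weights $\kappa\in\mathbb Z^d$ with $\sum_i\kappa_i=0$ and $|\kappa_i|\le2N$. There are $O(N^r)$ such weights, and each representation has dimension $O(N^a)$. Its zero-weight space has dimension $O(N^{a-r})$, because a Gelfand--Tsetlin pattern has $a$ entries below its top row and the weight fixes $r$ row sums. Therefore $\dim\mathcal F=O(N^{2a})$.

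The space $\mathcal F$ is closed under complex conjugation, so it has a basis of real functions. The Haar average of this basis lies in the convex hull of its values. By Carath\'eodory's theorem, it is a convex combination of at most $\dim\mathcal F+1$ of them.

For qubits the integrand is a polynomial of degree at most $2N$ in the Bloch vector of the first column of $V$. It is even, since reversing that vector only exchanges the two outcomes. Take $N+1$ Gauss--Legendre nodes in $\cos\vartheta$ and $2N+2$ equally spaced azimuths. This rule integrates such polynomials exactly, and its nodes form $(N+1)^2$ antipodal pairs.
\end{proof}

\subsection{Number of shots}

Given $n$, we measure $n_s=\lceil nw_s\rceil$ copies in the setting $V_s$, which uses at most $n+S$ copies in total. If $\mu_{s,k}$ are the observed types, we put
\[
\widehat\rho_\lambda=\sum_s\frac{w_s}{n_s}\sum_{k=1}^{n_s}Y_\lambda(V_s,\mu_{s,k}),\qquad \Delta_\lambda=\widehat\rho_\lambda-\rho_\lambda .
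\]
The estimate is unbiased and the shots are independent. Since $w_s^2/n_s\le w_s/n$, Eq.~\eqref{e:Ybounds} gives $\E\sum_\lambda\|\Delta_\lambda\|_2^2/m_\lambda^2\le H_2B/n$. Using $\|\Delta_\lambda\|_1\le\sqrt{m_\lambda}\|\Delta_\lambda\|_2$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e:risk}
\E\|\Delta\|_1^2\le\Big(\sum_\lambda m_\lambda^3\Big)\,\E\sum_\lambda\frac{\|\Delta_\lambda\|_2^2}{m_\lambda^2}\le\frac{H_2B}{n}\sum_\lambda m_\lambda^3\le \frac{CN^{4a+r}}n .
\end{equation}

Changing one outcome of the setting $s$ changes $\|\Delta\|_1$ by at most $2H_1(N+1)^{2a}w_s/n_s$. Also, $\sum_sn_s(w_s/n_s)^2\le1/n$. McDiarmid's bounded differences inequality \cite{BLM} then shows that, with probability at least $1-\delta$,
\[
\|\Delta\|_1\le\sqrt{CN^{4a+r}/n}+H_1(N+1)^{2a}\sqrt{2\ln(1/\delta)/n}.
\]
We output a PI state that is closest in trace norm to the estimate. This at most doubles the trace-norm error, so the trace distance to $\rho^{\sym}$ is at most $\|\Delta\|_1$. Solving for $n$ proves Theorem~\ref{t:main}(a).\qed

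\subsection{Summary}

\begin{itemize}
\item For qubits, $H_2=3/2$, $B\le(N+2)/2$ and $\sum_\lambda m_\lambda^3\le(N+2)^4/8$. So, for every $N$ and every state, $(N+1)^2$ settings and at most $n+(N+1)^2$ shots give
\[
\E\|\Delta\|_1^2\le\frac{3(N+2)^5}{32\,n}.
\]
\item If the state is known to be supported on the symmetric subspace, of dimension $m$, only the block $\lambda=(N)$ is needed. Its weights have multiplicity one, so the same proof gives $\E\|\Delta\|_1^2\le H_2m^3/n$. This matches the bound $\Omega(m^3/\varepsilon^2)$ for arbitrary adaptive measurements on single copies \cite{Chen}. On this subspace, locality costs only a constant factor.
\end{itemize}

\section{Limits of local measurements}\label{s:lower}

We now prove Theorem~\ref{t:main}(b). We construct a state $\rho_0$ and a space of perturbations, of dimension proportional to $K$, to which every product state responds weakly. A Fisher information argument then converts this into a bound on $n$.

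\subsection{A reference state}

Let $d\sigma$ be the normalized Lebesgue measure on the $d\times d$ density matrices. It is the law of the marginal of a Haar-random pure state on $\mathbb C^d\otimes\mathbb C^d$, and the spectrum $x$ has density proportional to $\prod_{i<j}(x_i-x_j)^2$ \cite{ZS}. The average of $N$ copies of that pure state is maximally mixed on $\mathrm{Sym}^N(\mathbb C^d\otimes\mathbb C^d)$. Consequently,
\begin{equation}\label{e:rho0}
\rho_0:=\int\sigma^{\otimes N}d\sigma\qquad\text{has blocks}\qquad(\rho_0)_\lambda=\frac{m_\lambda}{K}\,I .
\end{equation}
We put $b=1/(4d)$ and
\[
R=\{\sigma:\|\sigma-I/d\|_\infty\le b/d\}.
\]
This set is invariant under unitary conjugation. Its elements have all their eigenvalues in $[7/(8d),9/(8d)]$. For $0<\gamma\le1$, let $\Omega_\gamma$ be the set of unitaries whose $d$ eigenvalues are at pairwise distance at least $\gamma$. Its Haar measure tends to one as $\gamma\to0$.

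\subsection{An inequality for product states}

For a pure product state $\pi=\bigotimes_{i=1}^N|\psi_i\rangle\langle\psi_i|$, we write
\[
F(g)=\tr(\pi g^{\otimes N})=\prod_i\langle\psi_i|g|\psi_i\rangle,\qquad Z=\int F(\sigma)\,d\sigma=\tr(\pi\rho_0).
\]

\begin{lemma}\label{l:product}
There is a constant $C_\gamma$, depending only on $d$ and $\gamma$, such that for all $N\ge2$ and all pure product states,
\[
\int_{\Omega_\gamma}dW\int_Rd\sigma\,|F(W\sigma)|^2\le C_\gamma\,N^{r/2-a}Z^2 .
\]
\end{lemma}

The idea is that $F(W\sigma)$ can be large only if the $\psi_i$ lie close to eigenvectors of $W$. This confines $W$ to a small set. It also makes $F(\sigma)$ insensitive to the off-diagonal part of $\sigma$, so that $F$ cannot have a sharp peak.

\begin{proof}
For an orthonormal basis $e=(e_1,\dots,e_d)$, let
\[
q_{ik}=|\langle e_k|\psi_i\rangle|^2,\qquad \tau_i(e)=1-\sum_kq_{ik}^2=\sum_{k\ne l}q_{ik}q_{il},\qquad\tau(e)=\sum_i\tau_i(e).
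\]
Thus $\tau_i(e)$ is the squared Hilbert--Schmidt norm of the off-diagonal part of $|\psi_i\rangle\langle\psi_i|$. We also put $F_{\max}=\max_{\sigma\in R}F(\sigma)$.

\medskip\noindent\emph{Step 1: decay with $\tau$.} Let $W\in\Omega_\gamma$ have eigenbasis $e$ and eigenvalues $z_k$, and let $\sigma\in R$. Put $\phi_i=W^\dagger\psi_i$. Since $\sigma\ge\frac7{8d}I$, comparing the Gram determinants of the pair $\psi_i,\phi_i$ gives
\[
\langle\psi_i|\sigma|\psi_i\rangle\langle\phi_i|\sigma|\phi_i\rangle-|\langle\phi_i|\sigma|\psi_i\rangle|^2\ge\Big(\frac7{8d}\Big)^2\big(1-|\langle\phi_i|\psi_i\rangle|^2\big).
\]
Moreover,
\[
1-|\langle\phi_i|\psi_i\rangle|^2=\frac12\sum_{k\neq l}q_{ik}q_{il}|z_k-z_l|^2\ge\frac{\gamma^2}2\tau_i(e).
\]
Using $\sigma\le\frac9{8d}I$ and $(7/9)^2>1/2$, we obtain
\[
|\langle\phi_i|\sigma|\psi_i\rangle|^2\le\langle\psi_i|\sigma|\psi_i\rangle\langle\phi_i|\sigma|\phi_i\rangle\big(1-\gamma^2\tau_i(e)/4\big).
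\]
The product over $i$ yields
\begin{equation}\label{e:decay}
|F(W\sigma)|^2\le F(\sigma)\,F(W\sigma W^\dagger)\,\exp(-\gamma^2\tau(e)/4).
\end{equation}

\noindent\emph{Step 2: the height of $F$.} Fix any basis $e$ and any $\sigma\in R$, and put $\eta=\gamma/(8d)$. Consider the traceless Hermitian matrices $\Delta$ whose diagonal and off-diagonal parts in the basis $e$ have Hilbert--Schmidt norms at most $\eta/\sqrt N$ and $\eta$, respectively. Then $\|\Delta\|_\infty\le1/(4d)$, so $\sigma\pm\Delta$ are states. Also, $|\langle\psi_i|\Delta|\psi_i\rangle|\le\eta\,(N^{-1/2}+\tau_i(e)^{1/2})$. Since $\sigma\ge I/(2d)$, the ratios $\chi_i=\langle\psi_i|\Delta|\psi_i\rangle/\langle\psi_i|\sigma|\psi_i\rangle$ satisfy
\[
|\chi_i|\le\frac12,\qquad \chi_i^2\le\frac{\gamma^2}8\Big(\frac1N+\tau_i(e)\Big).
\]
The arithmetic--geometric mean inequality and the bound $1-\chi_i^2\ge\exp(-2\chi_i^2)$ give
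\[
\frac{F(\sigma+\Delta)+F(\sigma-\Delta)}2\ge F(\sigma)\prod_i(1-\chi_i^2)^{1/2}\ge F(\sigma)\exp\big(-\gamma^2(1+\tau(e))/8\big).
\]
The set of such $\Delta$ is symmetric under $\Delta\to-\Delta$. Its measure is a constant, depending on $d$ and $\gamma$, times $N^{-r/2}$. Integrating over it shows that
\begin{equation}\label{e:height}
F_{\max}\le C_\gamma N^{r/2}\exp(\gamma^2\tau(e)/8)\,Z\qquad\text{for every basis }e .
\end{equation}

\noindent\emph{Step 3: unbalanced product states.} Suppose that some unit vector $v$ satisfies $\sum_i|\langle v|\psi_i\rangle|^2\le bN$. Consider the state $\omega=(I-\frac12|v\rangle\langle v|)/(d-\frac12)$. Since $1-q/2\ge2^{-q}$ for $0\le q\le1$, we have $F(\omega)\ge2^{-bN}(d-\frac12)^{-N}$.

As $\sigma$ runs over all states, the states $(1-1/N)\omega+\sigma/N$ fill a set of measure $N^{-(d^2-1)}$. On this set $F\ge F(\omega)/4$. On the other hand, $F_{\max}\le((1+b)/d)^N$. Hence
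\[
\frac{F_{\max}}Z\le4N^{d^2-1}\big[2^b(1+b)(1-2b)\big]^N\le4N^{d^2-1}\exp\big(-(1-\ln2)bN\big).
\]
By Eq.~\eqref{e:decay}, the integral in the lemma is at most $F_{\max}^2$. This proves the lemma in the present case.

\medskip\noindent\emph{Step 4: balanced product states.} Now suppose that $\sum_i|\langle v|\psi_i\rangle|^2>bN$ for every unit vector $v$. We claim that a Haar-random basis satisfies
\begin{equation}\label{e:smallball}
\Pr[\tau(e)\le t]\le C(t/N)^a\qquad\text{for all }t>0 .
\end{equation}
We may assume $t<bN/32$. Let $e$ and $e'$ be two bases with $\tau\le t$, and use the metric $\sqrt{1-|\langle v|v'\rangle|^2}$ on rays. Since $\max_kq_{ik}\ge1-\tau_i(e)$, each $\psi_i$ is within distance $\sqrt{\tau_i(e)}$ of the nearest vector of $e$. The same holds for $e'$.

Let $I_k$ be the set of indices $i$ for which the nearest vector of $e$ is $e_k$, with ties broken arbitrarily. If $i\notin I_k$, then $q_{ik}\le\tau_i(e)$. Thus $bN<\sum_iq_{ik}\le|I_k|+t$, and so $|I_k|\ge bN/2$. Therefore some $i\in I_k$ has $\tau_i(e)+\tau_i(e')\le4t/(bN)$.

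By the triangle inequality, $e_k$ is within distance $\sqrt{8t/(bN)}<1/2$ of a vector of $e'$. Different values of $k$ give different vectors, because orthogonal rays are at distance one. So, up to order and phases, all the bases with $\tau\le t$ lie within $O(\sqrt{t/N})$ of any one of them. Ordered bases modulo phases form a compact homogeneous manifold of dimension $2a$, and Eq.~\eqref{e:smallball} follows.

For $W\in\Omega_\gamma$ with eigenbasis $e$, Eqs.~\eqref{e:decay} and \eqref{e:height} give
\[
\int_R|F(W\sigma)|^2d\sigma\le \exp(-\gamma^2\tau(e)/4)\,F_{\max}Z\le C_\gamma N^{r/2}\exp(-\gamma^2\tau(e)/8)\,Z^2 .
\]
The eigenbasis of a Haar-random unitary is Haar-random. By Eq.~\eqref{e:smallball},
\[
\E\exp(-\gamma^2\tau(e)/8)=\frac{\gamma^2}8\int_0^\infty \exp(-\gamma^2t/8)\Pr[\tau(e)\le t]\,dt\le C_\gamma N^{-a}.
\]
This completes the proof.
\end{proof}

\subsection{A large space of perturbations}

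Next we regard the operators $(W\sigma)^{\otimes N}$ as an overcomplete family in the space of PI operators. This is analogous to the use of coherent states labeled by a complexified group \cite{Hall}. Removing the few $W$ outside $\Omega_\gamma$ costs only a small fraction of the dimension.

\begin{lemma}\label{l:subspace}
For $N\ge N_0$ there is a set $\Lambda$ of partitions, all with $m_\lambda\ge cN^a$, and a real vector space $\mathcal X$ of Hermitian tuples supported on $\Lambda$, with the following properties. Its dimension is at least $cK$, and its elements satisfy $\sum_\lambda\tr X_\lambda=0$. For every $X\in\mathcal X$ and every pure product state $\pi$,
\begin{equation}\label{e:weak}
|\tr(\pi\widetilde X)|^2\le CN^{a+2r}\,\|X\|_2^2\,\big(\tr\pi\rho_0\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of $\Lambda$.} Fix a probability vector $y$ with $y_1>\dots>y_d$ and $|y_k-1/d|<b/d$. Fix $\zeta>0$ so small that every probability vector $x$ with $\|x-y\|_\infty\le2\zeta$ satisfies $|x_k-1/d|\le b/d$ and $x_k-x_{k+1}\ge\zeta$. Let
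\[
\Lambda=\{\lambda:\|\lambda/N-y\|_\infty\le\zeta\}.
\]
For large $N$ this set has at least $cN^r$ elements. For each of them, Eq.~\eqref{e:dims} gives $m_\lambda\ge cN^a$ and $f_\lambda\ge c\,N!/\prod_i\lambda_i!$. In particular, $\sum_{\lambda\in\Lambda}m_\lambda^2\ge c_0K$ for some $c_0>0$ that depends only on $d$. We now fix $\gamma$ so that the complement $\Omega^{\mathsf c}_\gamma$ has Haar measure at most $c_0/16$.

\medskip\noindent\emph{Normalization.} For every partition define
\[
\theta_\lambda=\frac{f_\lambda^2}{m_\lambda^2}\int_R\tr D_\lambda(\sigma^2)\,d\sigma>0 .
\]
Let $\lambda\in\Lambda$, and let $\sigma$ have ordered spectrum $x$ with $\|x-\lambda/N\|_\infty\le N^{-1/2}$. For large $N$, these states lie in $R$ and fill a set of measure at least $cN^{-r/2}$. The highest weight gives $\tr D_\lambda(\sigma^2)\ge\prod_ix_i^{2\lambda_i}$. Stirling's formula gives
\[
f_\lambda\prod_ix_i^{\lambda_i}\ge cN^{-r/2}\exp\Big(-\sum_i\lambda_i\ln\frac{\lambda_i}{Nx_i}\Big)\ge cN^{-r/2},
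\]
because the sum in the exponent is at most $N\sum_i(\lambda_i/N-x_i)^2/x_i\le C$. Therefore
\begin{equation}\label{e:theta}
\theta_\lambda\ge cN^{-2a-3r/2}\qquad(\lambda\in\Lambda).
\end{equation}

\noindent\emph{A resolution of the identity.} In the $K$-dimensional complex space of all tuples, consider the vectors
\[
\Phi_{W,\sigma}=\big(f_\lambda\theta_\lambda^{-1/2}D_\lambda(W\sigma)^\dagger\big)_\lambda .
\]
For any tuple $G$, Schur orthogonality gives
\[
\int dW\,|\langle\Phi_{W,\sigma},G\rangle|^2=\sum_\lambda\frac{f_\lambda^2}{\theta_\lambda m_\lambda}\tr\big(G_\lambda^\dagger D_\lambda(\sigma^2)G_\lambda\big).
\]
Since $R$ is invariant under conjugation, $\int_RD_\lambda(\sigma^2)\,d\sigma$ is a multiple of the identity. By the definition of $\theta_\lambda$, it follows that
\[
\int dW\int_Rd\sigma\,|\Phi_{W,\sigma}\rangle\langle\Phi_{W,\sigma}|=I .
\]
Let $Q$ be the same integral with $W$ restricted to $\Omega_\gamma^{\mathsf c}$, so that $0\le Q\le I$. The norm of $\Phi_{W,\sigma}$ does not depend on $W$, and hence $\tr Q\le c_0K/16$. Let $P$ be the spectral projector of $Q$ for the interval $[0,1/2]$. Then
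\[
P\le2(I-Q),\qquad\operatorname{rank}(I-P)\le c_0K/8 .
\]

\noindent\emph{Choice of $\mathcal X$.} Let $\mathcal X$ consist of the Hermitian tuples $X$, supported on $\Lambda$ and with zero total trace, for which $X'=(\theta_\lambda^{-1/2}X_\lambda)$ lies in the range of $P$. The last condition imposes at most $c_0K/4$ real linear constraints. So $\dim\mathcal X\ge c_0K-1-c_0K/4\ge c_0K/2$ for large $N$.

For a pure product state $\pi$, put $G_\lambda=\theta_\lambda^{1/2}\pi_\lambda/f_\lambda$. Equation~\eqref{e:blocks} gives $\langle\Phi_{W,\sigma},G\rangle=F(W\sigma)$ and $\tr(\pi\widetilde X)=\langle X',G\rangle=\langle X',PG\rangle$. Thus
\[
|\tr(\pi\widetilde X)|^2\le2\|X'\|_2^2\,\langle G,(I-Q)G\rangle=2\|X'\|_2^2\int_{\Omega_\gamma}dW\int_Rd\sigma\,|F(W\sigma)|^2 .
\]
By Eq.~\eqref{e:theta} and Lemma~\ref{l:product}, this is at most $CN^{2a+3r/2}N^{r/2-a}\|X\|_2^2Z^2$, which is Eq.~\eqref{e:weak}.
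\end{proof}

\subsection{From Fisher information to trace distance}

The last step follows a familiar route. It combines the additivity of Fisher information for separable measurements, as in Gill and Massar \cite{GillMassar}, with the van Trees inequality \cite{GillLevit}. Recent tomography lower bounds of this kind include Refs.~\cite{Keskin,Rubin}. We give the argument for a general class of measurement vectors, because we shall use it twice.

\begin{lemma}\label{l:vantrees}
Let $\Lambda$ and $\mathcal X$ be as in Lemma~\ref{l:subspace}. Let $\mathcal P$ be a set of pure states such that
\[
|\tr(\pi\widetilde X)|^2\le T\|X\|_2^2(\tr\pi\rho_0)^2\qquad\text{for all }\pi\in\mathcal P,\ X\in\mathcal X .
\]
Suppose that a POVM of the form \eqref{e:povm}, with all $\pi_{\xi,t}\in\mathcal P$, estimates every PI state within trace distance $\varepsilon\le\varepsilon_0$ with probability at least $2/3$. Then $n\ge cN^{5a+3r}/(T\varepsilon^2)$.
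\end{lemma}

\begin{proof}
Let $L=\dim\mathcal X$ and $u=A\varepsilon N^{-a-r}$, where the constant $A$ will be chosen at the end. The constants $c_1,C_1,C_2$ below do not depend on $A$. Put
\[
\mathcal B=\{X\in\mathcal X:\|X\|_\infty\le u\},\qquad\rho_X=\rho_0+\widetilde X .
\]
On $\Lambda$ we have $m_\lambda/K\ge cN^{-a-r}$. So, if $\varepsilon_0$ is small enough in terms of $A$, Eq.~\eqref{e:rho0} shows that $\rho_X$ is a PI state with $\rho_X\ge\rho_0/2$ for all $X\in\mathcal B$.

\medskip\noindent\emph{Information in the data.} Consider a POVM of the stated form on $n'$ copies, with likelihood $p_X(\xi)=\prod_t\tr(\pi_{\xi,t}\rho_X)$. Its score is $\sum_t\Gamma_t$, where $\Gamma_t=\nabla_X\ln\tr(\pi_{\xi,t}\rho_X)$ and the gradient is taken in $\mathcal X$. The hypothesis gives $\|\Gamma_t\|_2^2\le4T$ on $\mathcal B$.

Let $X^{(1)},\dots,X^{(L)}$ be an orthonormal basis of $\mathcal X$. For $t\neq t'$, the expectation of $\Gamma_t\cdot\Gamma_{t'}$ is a sum over $k$ of terms of the form
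\[
\int\tr\Big[M(d\xi)\;\widetilde X^{(k)}\otimes\widetilde X^{(k)}\otimes\rho_X^{\otimes(n'-2)}\Big]=\big(\tr\widetilde X^{(k)}\big)^2=0 ,
\]
with the two perturbations in positions $t$ and $t'$. Hence the Fisher information matrix has trace at most $4n'T$.

\medskip\noindent\emph{The prior.} Let $G$ be a standard Gaussian vector in $\mathcal X$. It is the orthogonal projection of a standard Gaussian vector $G'$ in the space of all Hermitian tuples on $\Lambda$. Each block of $G'$ is a GUE matrix, whose operator norm has mean $O(\sqrt{m_\lambda})$ and is a $1$-Lipschitz function of $G'$. Jensen's inequality and Gaussian concentration \cite{BLM} give
\[
\E\|G\|_\infty\le\E\|G'\|_\infty\le C\max_\lambda\sqrt{m_\lambda}+\sqrt{2\ln|\Lambda|}\le C_1N^{a/2}.
\]
Let $\varphi$ be the density of $sG$, where $s=u/(4C_1N^{a/2})$. Define
\[
\chi(X)=\min\{1,\max\{0,2-2\|X\|_\infty/u\}\},\qquad p=\chi^2\varphi/\mathcal N ,
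\]
where $\mathcal N$ normalizes $p$. Markov's inequality gives $\mathcal N\ge1/2$. The prior $p$ is Lipschitz and supported in $\mathcal B$, and $\chi$ is $(2/u)$-Lipschitz for $\|\cdot\|_2$. Its Fisher information therefore satisfies
\[
J=4\int\|\nabla\sqrt p\|_2^2\le\frac8{\mathcal N}\Big(\frac4{u^2}+\frac L{4s^2}\Big)\le\frac{CN^{3a+r}}{u^2}.
\]
For any estimator $\widehat X$ with values in $\mathcal B$, integration by parts gives
\[
\E\big[(\widehat X-X)\cdot\nabla_X\ln\big(p(X)p_X(\xi)\big)\big]=L .
\]
The score of the data has mean zero for each $X$. The Cauchy--Schwarz inequality thus yields the van Trees bound $\E\|\widehat X-X\|_2^2\ge L^2/(4n'T+J)$. Since $L\ge cN^{2a+r}$, we conclude that
\begin{equation}\label{e:vt}
n'T\le N^{3a+r}/u^2\quad\Longrightarrow\quad\E\|\widehat X-X\|_2^2\ge c_1N^{a+r}u^2 .
\end{equation}

\noindent\emph{Change of norm.} Repeat the given protocol $k=O(\ln(1/\beta))$ times. Select an output that is within trace distance $2\varepsilon$ of more than half of the outputs, if there is one. With probability at least $1-\beta$, the selected output is within trace distance $3\varepsilon$ of $\rho_X$. The repeated measurement has the same form as before, with $n'=kn$.

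Choose $\widehat X\in\mathcal B$ so that $\rho_{\widehat X}$ is closest in trace norm to the selected output. On the successful event, $\|\widehat X-X\|_1\le12\varepsilon$, and so
\[
\|\widehat X-X\|_2^2\le\|\widehat X-X\|_1\|\widehat X-X\|_\infty\le24\varepsilon u .
\]
In every case, $\|\widehat X-X\|_2^2\le4u^2\sum_\lambda m_\lambda\le C_2N^{a+r}u^2$. Therefore
\[
\E\|\widehat X-X\|_2^2\le(24/A+\beta C_2)\,N^{a+r}u^2 .
\]
We fix $A$ and $\beta$ so that $24/A+\beta C_2<c_1$. Then Eq.~\eqref{e:vt} forces
\[
knT>N^{3a+r}/u^2=N^{5a+3r}/(A\varepsilon)^2 .\qedhere
\]
\end{proof}

By Lemma~\ref{l:subspace}, the pure product states satisfy the hypothesis with $T=CN^{a+2r}$. Lemma~\ref{l:vantrees} then gives $n\ge cN^{4a+r}/\varepsilon^2$, which proves Theorem~\ref{t:main}(b).\qed

\section{Comparison with entangled measurements}\label{s:entangled}

\subsection{Arbitrary measurements on single copies}

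Suppose that the copies are measured one at a time, adaptively, with arbitrary entangling gates within each copy. In the range of Theorem~\ref{t:main}(b), the optimal number of copies is then $\Theta(N^{3a+r}/\varepsilon^2)$. This is the block-diagonal analogue of the cubic rate of Ref.~\cite{Chen}, and we derive it for comparison.

For the upper bound, measure $\lambda$ and then apply the uniform rank-one POVM on $\mathcal V_\lambda$. For the outcome $v$, take the usual linear estimate $Y_\lambda=(m_\lambda+1)|v\rangle\langle v|-I$ \cite{Guta}, and set the other blocks to zero. This is unbiased, and $\sum_\lambda\|Y_\lambda\|_2^2/m_\lambda^2\le2$. The argument of Eq.~\eqref{e:risk} gives $\E\|\Delta\|_1^2\le CN^{3a+r}/n$.

For the lower bound, $X\in\mathcal X$ implies $\pm\widetilde X\le CN^{a+r}\|X\|_2\,\rho_0$. Hence Lemma~\ref{l:vantrees} applies to the set of all pure states with $T=CN^{2a+2r}$.

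\subsection{One layer of two-qubit gates}

Much less entanglement is enough to beat every local protocol.

\begin{proposition}\label{p:pairs}
Let $d=2$, and let $N\ge4$ be even. Nonadaptive measurements on disjoint pairs of qubits estimate every PI state within trace distance $\varepsilon$, with probability at least $2/3$, from $O(N^{9/2}/\varepsilon^2)$ copies.
\end{proposition}

\begin{proof}
We label the blocks by the total spin $j$, so that $m_j=2j+1$. For each copy we draw a Haar-random $V$, apply $V^\dagger$ to all the qubits, and measure the pairs $(1,2),(3,4),\dots$ in the basis
\[
|00\rangle,\qquad|11\rangle,\qquad(|01\rangle\pm|10\rangle)/\sqrt2 .
\]
The outcome gives both the type $\mu$ and the number $\ell$ of singlets.

The observable $\ell$ commutes with every $g^{\otimes N}$, so it acts only on the spaces $\mathcal S_j$. For a set $I$ of its values, let $Q_I$ be the spectral projector. For a PI state, $(Q_I\rho Q_I)_j=q_j(I)\rho_j$, where $q_j(I)$ is the probability of $\ell\in I$ in any PI state of spin $j$. Lemma~\ref{l:unbiased}, applied to $Q_I\rho Q_I$, gives
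\begin{equation}\label{e:filter}
\E\big[\mathbf 1_{\ell\in I}\,Y_j\big]=q_j(I)\,\rho_j .
\end{equation}

We now show that $\ell$ is concentrated for each $j$. Let $P_{ik}$ be the singlet projector of qubits $i$ and $k$. On the sector of spin $j$,
\[
\sum_{i<k}P_{ik}=t_j:=\frac{N(N+2)}8-\frac{j(j+1)}2 .
\]
In a PI state of spin $j$, the mean of $\ell$ is therefore $\bar\ell_j=t_j/(N-1)\le N/4$. Such a state commutes with each $P_{ik}$, so every product of two of these projectors has nonnegative expectation. Squaring the identity above and keeping only the disjoint pairs gives $\binom N2\binom{N-2}2\langle P_{12}P_{34}\rangle\le t_j^2$. Hence
\[
\langle\ell(\ell-1)\rangle\le\bar\ell_j^{\,2}\,\frac{N-1}{N-3},\qquad\operatorname{Var}\ell\le\bar\ell_j+\frac{2\bar\ell_j^{\,2}}{N-3}\le N .
\]
For $I_j=\{\ell:|\ell-\bar\ell_j|\le\sqrt{2N}\}$, Chebyshev's inequality gives $q_j(I_j)\ge1/2$.

We estimate $\rho_j$ by the sample mean of $\mathbf 1_{\ell\in I_j}Y_j/q_j(I_j)$. By Eq.~\eqref{e:filter} this variable is unbiased, and its squared Hilbert--Schmidt norm is at most $6m_j^2\mathbf 1_{\ell\in I_j}$. For fixed $\ell$, the spins with $\ell\in I_j$ form an interval $j_1\le j\le j_2$, if there are any. On this interval $j(j+1)$ varies by at most $4(N-1)\sqrt{2N}$. Thus
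\[
\sum_{j:\,\ell\in I_j}m_j=(j_2+1)^2-j_1^2\le4(N-1)\sqrt{2N}+N+1 .
\]
The Cauchy--Schwarz inequality now gives
\[
\E\|\Delta\|_1^2\le\Big(\sum_jm_j^2\Big)\,\E\sum_j\frac{\|\Delta_j\|_2^2}{m_j}\le\frac{CN^3N^{3/2}}n .
\]
Markov's inequality and projection onto the PI states finish the proof.
\end{proof}

\section{Discussion}\label{s:discussion}

We have determined the number of copies needed to estimate a PI state with local measurements, up to a constant factor for each local dimension. The table compares it with other measurement models. Each entry is to be divided by $\varepsilon^2$.

\begin{center}
\begin{tabular}{lll}
Measurement & Qudits & Qubits\\
\hline
Joint on all the copies \cite{Yoshida} & $\Theta(N^{d^2-1})$ & $\Theta(N^3)$\\
Arbitrary on single copies (Section~\ref{s:entangled}) & $\Theta(N^{(d-1)(3d+2)/2})$ & $\Theta(N^4)$\\
Pairs of qubits (Proposition~\ref{p:pairs}) & & $O(N^{9/2})$\\
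Local (Theorem~\ref{t:main}) & $\Theta(N^{2d^2-d-1})$ & $\Theta(N^5)$
\end{tabular}
\end{center}

The results show that:
\begin{itemize}
\item Giving up entanglement between copies costs a factor $N^{d(d-1)/2}$. Giving up entanglement within each copy costs the same factor again.
\item Fixed uniform settings are optimal among local protocols. No choice of local settings, feedback or postprocessing in GIT can improve the worst-case rate of Theorem~\ref{t:main}.
\item The guarantee survives preparation noise that breaks the symmetry, because the estimator is unbiased for the symmetrized state.
\item For large even $N$, one layer of two-qubit gates saves at least a factor of order $\sqrt N$ over every local protocol.
\end{itemize}

Our bounds assume independent copies and ideal measurements. The lower bound is a worst-case statement for large $N$, and we have not optimized its constants. Particular states can be cheaper, as the symmetric subspace shows. We do not know whether the exponent $9/2$ is optimal for measurements on pairs, or whether exactly $\binom{N+2}2$ qubit settings can attain the rate $N^5/\varepsilon^2$. The corresponding problem for other symmetries handled by GIT, in particular for Werner states, is not addressed here.

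\end{document}
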